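# Minimax Prediction in High-Dimensional Index Models with Unknown Predictor Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp optimality results for dense high-dimensional regression usually assume that the covariance of the predictors is known. We study Gaussian predictors with unknown covariance, and outcomes that depend on them through one or more linear indices. We first prove an exact finite-sample theorem, valid for every likelihood and every bounded loss. When the signal strength is averaged over a beta distribution, and the coefficients and covariance are otherwise adversarial, the Bayes rule for Zellner's $g$-prior is minimax. We then determine the sharp asymptotic minimax prediction risk of general single-index models when the dimension and the numbers of labeled and unlabeled observations are proportional. The answer is a one-dimensional variational formula. It covers logistic, probit and Poisson regression, as well as non-log-concave models such as noisy phase retrieval. The lower bound is approached by covariances whose condition numbers do not grow with the dimension. The upper bound is approached by rules that know neither the signal strength nor the likelihood.

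*AMS subject classifications:* Primary 62C20; secondary 62J12.

*Keywords:* adaptive prediction, asymptotic minimax, $g$-prior, Hunt–Stein theorem, single-index model, unlabeled data.

## 1. Introduction

This paper concerns prediction from dense signals when the number of predictors $d$ is comparable to the number of observations $n$. Consistency is out of reach in this regime, so a useful optimality theory has to identify the limiting risk itself. Dicker (2012, 2016) did this for the linear model with Gaussian predictors of known covariance. He used orthogonal invariance to reduce the minimax problem to a Bayes problem, and showed that ridge regression solves it asymptotically.

Two assumptions limit the reach of that result. First, the covariance is rarely known, and when $d\asymp n$ it cannot be estimated consistently without further structure. Second, many outcomes, such as disease status in a genetic study, do not follow a linear model. Without these assumptions the invariance argument breaks down. The natural symmetry group becomes the general linear group, for which the Hunt–Stein theorem is false: the best invariant procedure need not be minimax (James and Stein, 1961).

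We show that, for regression problems, the reduction to invariant procedures can be recovered exactly. The only price is to average the signal strength over a distribution with relative standard deviation at most $\sqrt{2/d}$. The resulting Bayes problem is the one defined by the $g$-prior of Zellner (1986). This holds in finite samples, for any likelihood and any bounded loss, and for models with several indices.

We then solve the Bayes problem asymptotically for single-index models. Suppose that $N\ge n$ predictor vectors are available, $n$ of them labeled, with $d/n\to\rho$ and $d/N\to\kappa<1$. Let the index have variance $c^2$. The minimax risk is that of an observer who sees the new index through Gaussian noise and is left with residual variance $r$, where

$$
\rho\,(c^2-r)=rJ(r)\,(c^2-\kappa r). \tag{1}
$$

Here $J(r)$ is the Fisher information of the likelihood after Gaussian smoothing. When (1) has several solutions, an explicit potential selects the right one. The term $\kappa r$ is the entire effect of not knowing the covariance.

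## 2. Background and preliminaries

### 2.1 Statistical setting

Let $M=N+1$. The rows $x_1,\dots,x_M$ of the $M\times d$ matrix $X$ are iid $N(0,\Sigma)$, with $\Sigma$ positive definite and unknown. Put $z=X\beta$, where $\beta\in\mathbb R^d$ is unknown. Given $X$, the outcomes $y_1,\dots,y_M$ are independent, and $y_j$ has density $p(\cdot\mid z_j)$ with respect to a probability measure $\lambda$ on a standard Borel space.

We observe $X$ and $Y_n=(y_1,\dots,y_n)$, and must predict $y_M$. The case $N=n$ is ordinary supervised prediction. A rule $\delta(X,Y_n)$ may be randomized and need not be linear in $x_M$. For a bounded measurable loss $\ell$, its risk is

$$
R(\delta;\beta,\Sigma)=E\,\ell\{\delta(X,Y_n),y_M\}.
$$

The parameter spaces are

$$
\Theta(c,\Delta,K)=\{(\beta,\Sigma):\ |\beta^T\Sigma\beta-c^2|\le\Delta,\ \operatorname{cond}(\Sigma)\le K\},
$$

where $\operatorname{cond}(\Sigma)$ is the ratio of the extreme eigenvalues. The asymptotic results use one condition.

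**Condition A.** The map $t\mapsto p(\cdot\mid t)\in L^1(\lambda)$ is continuous at almost every $t$, and $\int p(y\mid t)\log_+^2p(y\mid t)\,\lambda(dy)\le Ae^{A|t|}$ for some constant $A$.

This allows logistic, probit and Poisson regression and noiseless halfspaces. It also allows $y_j=\psi(z_j)+\epsilon_j$ with Gaussian errors and any continuous $\psi$ of at most exponential growth.

Squared error loss can be handled by truncation when $E(y_j^4\mid z_j)\le Ae^{A|z_j|}$. Truncating the outcome and the prediction at a high level changes the square root of the minimax risk by at most the $L^2$ norm of the discarded part of $y_M$.

### 2.2 Known covariance and special classes of estimators

Pathak, Wainwright and Xiao (2024) extended the linear minimax theory, up to constants, to general known design distributions. For $\Sigma=I$ and iid priors, Barbier et al. (2019) found the limiting Bayes risk of generalized linear models.

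For unknown $\Sigma$, Dicker (2012) recommended a scalar multiple of least squares, and Dicker (2013) proved its optimality among linearly equivariant estimators. Unpenalized M-estimators are also linearly equivariant. Their limiting behavior is known in many cases (e.g. Sur and Candès, 2019), and the best convex loss was found by Bean et al. (2013) for location models and by Taheri, Pedarsani and Thrampoulidis (2020) for binary models. Yuval and Rosset (2023) analyze particular estimators that use unlabeled data.

These results do not say whether a rule outside the class considered could have smaller worst-case risk, for example by penalizing coefficients or shrinking the sample covariance. Recent lower bounds over all estimators, such as those of Chen and Mazumdar (2026) for logistic regression and Lu (2026) for linear functionals under unknown covariance, concern rates rather than limiting constants.

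### 2.3 Linear invariance and the $g$-prior

Suppose that $d\le M$, and let $H=X(X^TX)^{-1}X^T$ be the hat matrix. A rule is unchanged by all invertible linear transformations of the predictors exactly when it depends on $X$ only through $H$. The $g$-prior is

$$
\beta\mid X\sim N\{0,\,g(X^TX)^{-1}\}.
$$

Here $X$ includes the unlabeled rows and the row to be predicted. Since this distribution depends on the data, it is not a prior on $(\beta,\Sigma)$, and its Bayes risk is not automatically a minimax lower bound. It induces the following model, which we state for $k$ indices, that is, for $\beta\in\mathbb R^{d\times k}$.

*Definition 1.* In the *subspace model* $P_g$, the matrix $H$ is a uniformly distributed orthogonal projection of rank $d$ in $\mathbb R^M$. Given $H$, the $k$ columns of $z$ are independent $N(0,gH)$ vectors. The outcomes are generated from $z$ as in the regression model, and $H$ is observed in place of $X$. $\square$

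### 2.4 A scalar model

Fix $c>0$. For $0\le v\le c^2$, consider the scalar variables

$$
\omega\sim N(0,c^2-v),\qquad z\mid\omega\sim N(\omega,v),\qquad y\mid z,\omega\sim p(\cdot\mid z). \tag{2}
$$

Let $p_v(\cdot\mid\omega)$ be the density of $y$ given $\omega$. For a density $q$, write $\operatorname{Ent}(q)=\int q\log q\,d\lambda$ and $\underline\ell(q)=\inf_a\int\ell(a,y)q(y)\,\lambda(dy)$. The functional $\underline\ell$ is Lipschitz on $L^1(\lambda)$. Define

$$
\begin{aligned}
\mathcal R(v)&=E\,\underline\ell\{p_v(\cdot\mid\omega)\},\\
i(v)&=I(z;y\mid\omega)=E\operatorname{Ent}\{p(\cdot\mid z)\}-E\operatorname{Ent}\{p_v(\cdot\mid\omega)\},\\
J(v)&=E\{\partial_\omega\log p_v(y\mid\omega)\}^2,
\end{aligned}
$$

where $I$ denotes mutual information. Thus $\mathcal R(v)$ is the Bayes risk for predicting $y$ from $\omega$, and it is continuous for $v>0$. Since $v\,\partial_\omega\log p_v(y\mid\omega)=E(z\mid\omega,y)-\omega$,

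$$
vJ(v)=1-v^{-1}E\operatorname{Var}(z\mid\omega,y). \tag{3}
$$

**Lemma 1.** *Under Condition A, the function $i$ is continuous, nondecreasing and concave on $[0,c^2]$, with $i(0)=0$ and $i'=J/2$.*

*Proof.* This is essentially known (Barbier et al., 2019). Let $\omega_t$ be a Brownian motion and put $z=\omega_{c^2}$. For almost every $y$, both $A_t=p_{c^2-t}(y\mid\omega_t)$ and $A_t'=\partial_\omega p_{c^2-t}(y\mid\omega_t)$ are martingales on $[0,c^2)$, and $dA_t=A'_t\,d\omega_t$. By Itô's formula,

$$
\frac{d}{dt}\int E(A_t\log A_t)\,d\lambda=\frac12\int E\big(A_t'^2/A_t\big)\,d\lambda=\frac12J(c^2-t).
$$

This is finite by (3). It is nondecreasing in $t$ because $(a,a')\mapsto a'^2/a$ is convex. Continuity at $v=0$ follows from martingale convergence and the uniform integrability given by Condition A. $\square$

For $\rho>0$ and $0\le\kappa<1$, define the potential

$$
\Phi_{\rho,\kappa}(v)=\frac{i(v)}{\rho}+\int_v^{c^2}\frac{c^2-t}{2t\,(c^2-\kappa t)}\,dt,\qquad 0<v\le c^2. \tag{4}
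$$

It tends to infinity as $v\downarrow0$, so it attains its minimum. If the minimizer at $(\rho,\kappa)$ is unique, then minimizers at nearby parameter values converge to it, by compactness.

### 2.5 Outline of the paper

Section 3 states the two theorems and derives some consequences. Section 4 proves Theorem 1, together with two lemmas that connect the subspace model to the parameter spaces $\Theta(c,\Delta,K)$. Section 5 analyzes the subspace model asymptotically. Sections 6 and 7 prove the two parts of Theorem 2.

## 3. Main results

In the first theorem $\beta\in\mathbb R^{d\times k}$, and the observed response $Y$ is generated from $z=X\beta$ by an arbitrary Markov kernel. Independence across rows is not needed. The loss is any bounded measurable function $\mathcal L(a,z)$. Prediction is the special case $\mathcal L(a,z)=E\{\ell(a,y_M)\mid z\}$.

Let $H_{[k]}$ be the leading $k\times k$ block of a uniformly distributed projection of rank $d$ in $\mathbb R^M$. Let $\mathscr P_g$ be the set of all priors on $(\beta,\Sigma)$ under which $\beta^T\Sigma\beta$ has the law of $gH_{[k]}$. For $k=1$, this requires only that

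$$
\beta^T\Sigma\beta/g\sim\operatorname{Beta}\{d/2,(M-d)/2\}.
$$

**Theorem 1.** *Suppose that $M\ge d+k-1$ and $g>0$.*

*(a) There are priors in $\mathscr P_g$ under which the law of $(X,\beta)$ is arbitrarily close in total variation to a law in which $H$ is uniform and, given $X$, the columns of $\beta$ are independent $N\{0,g(X^TX)^{-1}\}$ vectors.*

*(b) For every kernel and every bounded loss,*

$$
\inf_{\delta}\ \sup_{\Pi\in\mathscr P_g}E_\Pi\,\mathcal L\{\delta(X,Y),z\}=\inf_{\delta}\ E_g\,\mathcal L\{\delta(H,Y),z\}.
$$

*Any Bayes rule in the subspace model attains the infimum on the left.*

The second theorem returns to the single-index setting of Section 2.1.

**Theorem 2.** *Assume Condition A and fix $c>0$. Let $d\to\infty$ with $d/n\to\rho\in(0,\infty)$ and $d/N\to\kappa\in(0,1)$. Suppose that $\Phi_{\rho,\kappa}$ has a unique minimizer $r$.*

*(a) For every $\epsilon>0$ there is a $K<\infty$, not depending on $d$, such that for every $\Delta>0$,*

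$$
\liminf_{d\to\infty}\ \inf_\delta\ \sup_{\Theta(c,\Delta,K)}R(\delta;\beta,\Sigma)\ \ge\ \mathcal R(r)-\epsilon.
$$

*(b) There are linearly invariant rules $\delta_\eta$, $0<\eta<1$, which depend on neither $c$ nor $p$, such that for every sequence $\Delta_d\to0$,*

$$
\limsup_{\eta\downarrow0}\ \limsup_{d\to\infty}\ \sup_{\Theta(c,\Delta_d,\infty)}R(\delta_\eta;\beta,\Sigma)\ \le\ \mathcal R(r).
$$

So $\mathcal R(r)$ is the asymptotic minimax risk, localized at signal strength $c$. The rules in part (a) may use $c$ and $p$, and part (b) shows that this knowledge has no first-order value. We make no claim that $\delta_\eta$ can be computed efficiently. As shown next, the uniqueness assumption excludes at most countably many values of $\rho$, and none when the likelihood is log-concave.

### 3.1 The cost of an unknown covariance

Let $r_\kappa(\rho)$ denote any minimizer of $\Phi_{\rho,\kappa}$. At $\kappa=0$, (4) is the potential of Barbier et al. (2019) for a Gaussian prior and known covariance.

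**Proposition 1.** *Assume Condition A and fix $c>0$ and $\kappa\in(0,1)$. Every minimizer satisfies (1), and the minimizer is unique for all but countably many $\rho$. Moreover,*

$$
r_0(\rho)\ \le\ r_\kappa(\rho)\ \le\ r_0\Big(\frac{\rho}{1-\kappa}\Big), \tag{5}
$$

*and the first inequality is strict whenever $r_0(\rho)<c^2$.*

*Proof.* By Lemma 1,

$$
2v\,\Phi'_{\rho,\kappa}(v)=\frac{vJ(v)}{\rho}-\frac{c^2-v}{c^2-\kappa v}. \tag{6}
$$

This gives (1) at an interior minimizer. A minimizer at $c^2$ forces $J(c^2)=0$, so (1) holds there too.

The minimum of (4) is a concave function of $1/\rho$, and $i(r)$ is a supergradient for each minimizer $r$. The integral in (4) is strictly decreasing in $v$, so distinct minimizers give distinct supergradients. This can happen at only countably many points.

Both $\Phi_{\rho,\kappa}-\Phi_{\rho,0}$ and $(1-\kappa)^{-1}\Phi_{\rho/(1-\kappa),0}-\Phi_{\rho,\kappa}$ are strictly decreasing in $v$, which gives (5). Finally, a value $r<c^2$ cannot solve (1) for two different values of $\kappa$. $\square$

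Thus, for every likelihood, ignorance of $\Sigma$ asymptotically costs at most a fraction $d/N$ of the labels. Without unlabeled data, $n$ observations with unknown covariance are worth at least $n-d$ observations with known covariance. The strict inequality is a high-dimensional counterpart of the ancillarity paradox of Brown (1990): the distribution of the predictors does not involve $\beta$, yet knowing it helps.

### 3.2 Log-concave likelihoods

**Proposition 2.** *If Condition A holds and $t\mapsto p(y\mid t)$ is log-concave for every $y$, then (1) has exactly one solution in $(0,c^2]$. Hence Theorem 2 applies for all $\rho$ and $\kappa$.*

*Proof.* Observing $\omega$ in (2) is equivalent to observing $z$ in Gaussian noise with precision $t=1/v-1/c^2$. Let $V=\operatorname{Var}(z\mid\omega,y)$. Then $\partial_tEV=-EV^2$ (see (13) below), and $V\le v$ by the variance inequality of Brascamp and Lieb (1976). Therefore

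$$
\partial_t(EV/v)=EV-EV^2/v\ge0.
$$

By (3), $vJ(v)$ is nondecreasing in $v$. So (6) is strictly increasing and has at most one zero. $\square$

Several familiar equations are special cases of (1).

- For symmetric binary models with $c=1$ and $\kappa=\rho$, the substitution $\sigma^2=r/(1-r)$ gives the equation by which Taheri et al. (2020) bound the performance of convex M-estimators. By Theorem 2, the corresponding classification error is the minimax error among all rules when $\Sigma$ is unknown.
- For location models with $\kappa=\rho$, letting $c\to\infty$ gives $rJ(r)=\rho$, the equation of Bean et al. (2013).
- For the linear model with standard normal errors, $J(v)=1/(1+v)$ and (1) becomes
$$
(\rho-\kappa)r^2+\{\rho+c^2(1-\rho)\}r-\rho c^2=0.
$$
At $\kappa=0$ its root is the limiting ridge risk in Dicker (2012). At $\kappa=\rho$ it is the limiting risk of his rescaled least squares estimator.

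### 3.3 $d>N$

When there are more predictors than training rows, the answer is exact for fixed signal strength.

**Proposition 3.** *If $d>N$, then $\inf_\delta\sup_{\Theta(c,0,\infty)}R(\delta;\beta,\Sigma)=\mathcal R(c^2)$, the risk of the best constant prediction.*

*Proof.* Constant rules give the upper bound. Extra unlabeled rows cannot increase the minimax risk, so for the lower bound take $M=d$ and $g=c^2$ in Theorem 1. Then $H=I$, every prior in $\mathscr P_g$ is supported on $\Theta(c,0,\infty)$, and $y_M$ is independent of $(H,Y_n)$ in the subspace model. $\square$

## 4. Proof of Theorem 1: An equivalent subspace model

We work with the group of upper triangular matrices with positive diagonal. Passing to this subgroup and then searching for a prior on the whitened parameter is the strategy that Giri, Kiefer and Stein (1963) and Giri and Kiefer (1964) used for multivariate tests. The following lemma supplies a single prior that works for all likelihoods and losses.

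### 4.1 A prior for the whitened coefficients

Let $Z$ be an $M\times d$ standard Gaussian matrix with QR decomposition $Z=QT$. By Bartlett's decomposition, $Q$ is a uniform orthonormal frame independent of $T$. The entries of $T$ are independent, with $T_{jj}\sim\chi_{M-j+1}$ and $T_{jl}\sim N(0,1)$ for $l>j$.

**Lemma 2.** *If $M\ge d+k-1$, there is a random $\theta\in\mathbb R^{d\times k}$, independent of $Z$, such that $\gamma=T\theta$ has iid $N(0,g)$ entries. Moreover, $\theta^T\theta$ has the law of $gH_{[k]}$.*

*Proof.* Let $\alpha_j$ be the first $k$ coordinates of a uniform unit vector in $\mathbb R^{M-j+1}$. Take these independent of each other and of $Z$. Define the rows of $\theta$, written as column vectors, in the order $j=d,\dots,1$ by

$$
\theta_j=(gI-C_j)^{1/2}\alpha_j,\qquad C_j=\sum_{l>j}\theta_l\theta_l^T.
$$

The square roots exist because

$$
gI-C_{j-1}=(gI-C_j)^{1/2}(I-\alpha_j\alpha_j^T)(gI-C_j)^{1/2}\succeq0. \tag{7}
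$$

Let $\mathcal F_j$ be generated by the $\alpha_l$ and the rows of $T$ with index $l>j$. The $j$th row of $\gamma$ is

$$
\gamma_j=(gI-C_j)^{1/2}\,T_{jj}\alpha_j+\sum_{l>j}T_{jl}\theta_l. \tag{8}
$$

By the polar decomposition of a Gaussian vector, $T_{jj}\alpha_j\sim N(0,I_k)$. Given $\mathcal F_j$, the two terms in (8) are therefore independent centered Gaussian vectors with covariances $gI-C_j$ and $C_j$. So $\gamma_j\sim N(0,gI)$ independently of $\mathcal F_j$, and hence of $\gamma_{j+1},\dots,\gamma_d$.

Now put $H=QQ^T$. Computing the characteristic function of $Z\theta=Q\gamma$ in two ways gives, for every $M\times k$ matrix $A$,

$$
E\exp\{-\tfrac12\operatorname{tr}(A^TA\,\theta^T\theta)\}=E\exp\{-\tfrac g2\operatorname{tr}(A^THA)\}.
$$

Taking $A$ supported on its first $k$ rows shows that $\theta^T\theta$ and $gH_{[k]}$ have the same Laplace transform. $\square$

### 4.2 Equivalence of the two models

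For a random upper triangular $U$ with positive diagonal, independent of $(Z,\theta)$, put

$$
\Sigma=U^TU,\qquad\beta=U^{-1}\theta,\qquad X=ZU. \tag{9}
$$

This defines a prior in $\mathscr P_g$, and

$$
X=Q\,(TU),\qquad\beta=(TU)^{-1}\gamma,\qquad(H,z)=(QQ^T,Q\gamma). \tag{10}
$$

In particular, $(H,z)$ follows the subspace model. The law of $(H,z)$ given $(\beta,\Sigma)$ depends only on $\beta^T\Sigma\beta$, as one sees by whitening and then rotating the predictors. Hence $(H,z)$ follows the subspace model under *every* prior in $\mathscr P_g$. This proves "$\le$" in Theorem 1(b), and shows that a rule $\delta(H,Y)$ has the same risk under all these priors.

The triangular group is solvable and therefore amenable. Consequently it carries probability measures $\mu_t$ such that $\|A\mu_t-\mu_t\|_{TV}\to0$ for every group element $A$, where $A\mu_t$ is the left translate (Bondar and Milnes, 1981).

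Take $U\sim\mu_t$. Conditioning on $(Z,\theta)$ and using dominated convergence, the total variation distance between $(Q,\gamma,TU)$ and $(Q,\gamma,U)$ tends to zero. By (10), the same is true of $(X,\beta)$ and $(QU,U^{-1}\gamma)$. In the second pair $\gamma$ is independent of $QU$, and $(QU)^T(QU)=U^TU$. This proves part (a).

Under the second law, $(z,Y)$ is independent of $X$ given $H$. So every rule $\delta(X,Y)$ is a randomized rule in the subspace model. Since the loss is bounded, "$\ge$" in part (b) follows. $\square$

### 4.3 Bounded condition numbers

From now on $k=1$. In the rest of this section and in Section 5,

$$
d/M\to\kappa\in(0,1),\qquad g\to c^2/\kappa.
$$

The priors $\mu_t$ involve extremely ill-conditioned matrices. These can be avoided if we ask only that $X$ carry little information about $z$ beyond $H$.

**Lemma 3.** *For every $\epsilon>0$ there are a constant $K=K(\epsilon,\kappa)$ and priors in $\mathscr P_g$ such that $P\{\operatorname{cond}(\Sigma)\le K\}\to1$ and $I(z;X\mid H)\le\epsilon M$ for all large $M$.*

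*Proof.* Split $\{1,\dots,d\}$ into $L$ consecutive blocks of size at most $\lceil d/L\rceil$, and let $a(j)$ be the number of the block containing $j$. Call a matrix *block-upper* if its $(j,l)$ entry vanishes unless $a(l)>a(j)$. Let $S$ be block-upper with independent $N(0,1/d)$ free entries. Use (9) with

$$
U=\Lambda(I+S),\qquad\Lambda=\operatorname{diag}(L^{-a(j)}).
$$

The matrix $S$ is a conditional expectation of a full Gaussian matrix, so $E\|S\|\le2$. By Gaussian concentration, $\|S\|\le3$ with probability tending to one. Since $S^L=0$, on that event $\operatorname{cond}(\Sigma)\le16(3L)^{2L}$.

Let $T_0$ be the block-diagonal part of $T$. The frame $Q$ is independent of $(\gamma,TU)$, and it is independent of $z$ given $H$. So (10) gives

$$
I(z;X\mid H)=I(\gamma;TU)\le I(\gamma;T_0)+I(\gamma;TU\mid T_0). \tag{11}
$$

*The first term.* Since $\gamma_j$ is independent of $\mathcal F_j$, the chain rule gives $I(\gamma;T_0)\le\sum_jI(\gamma_j;T_0\mid\mathcal F_j)$. Let $\zeta_j=\sum T_{jl}\theta_l$ and $b_j=\sum\theta_l^2$, with sums over the indices $l>j$ in the block of $j$. Given $\mathcal F_j$, the variable $\gamma_j$ depends on $T_0$ only through $(\zeta_j,T_{jj})$. By (8),

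$$
I(\gamma_j;T_0\mid\mathcal F_j)\le-\tfrac12E\log(1-b_j/g)+I(T_{jj}\alpha_j;T_{jj}).
$$

By (7), $1-b_j/g\ge\prod(1-\alpha_l^2)$ over the same indices, and

$$
-E\log(1-\alpha_l^2)\le E\frac{\alpha_l^2}{1-\alpha_l^2}=\frac1{M-l-2}.
$$

The term $I(T_{jj}\alpha_j;T_{jj})$ is the difference of the differential entropies of $\chi^2_{M-j+1}$ and $\chi^2_{M-j}$. It tends to zero uniformly in $j$, because $\chi^2_\nu$ has entropy $\frac12\log(4\pi e\nu)+o(1)$. Thus $I(\gamma;T_0)\le Cd/L+o(d)$, where $C$ depends only on $\kappa$.

*The second term.* For $j$ outside the last block, let $e_j$ be the unit vector obtained from $\theta$ by setting the blocks up to $a(j)$ to zero and normalizing. Let $\xi_j$ be the component of row $j$ of $T$ along $e_j$, and let $T^\perp$ be $T$ with these components removed. Given $\theta$, the vector $\xi$ is standard Gaussian and independent of $T^\perp$. Also, $\gamma$ is a function of $(\theta,T_0,\xi)$, and $\theta$ is independent of $(T,U)$.

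Form $T'$ from $T$ by replacing $\xi$ with an independent copy $\xi'$, and let $\mu$ be the law of $U$. These facts and the convexity of relative entropy give

$$
I(\gamma;TU\mid T_0)\le I(\xi;TU\mid\theta,T^\perp)\le E\,\mathrm{KL}(T\mu\,\|\,T'\mu).
$$

The matrix $G=\Lambda^{-1}T'^{-1}(T-T')\Lambda$ is block-upper, and

$$
\|G\|_F\le L^{-1}\|T'^{-1}\|\,\|\xi-\xi'\|.
$$

Multiplying $U$ on the left by $T'^{-1}T$ replaces $S$ by $S+G(I+S)$. This affine map has Jacobian one because $G$ is nilpotent. Since $E(SS^T)$ is diagonal and at most $I$,

$$
\mathrm{KL}(T\mu\,\|\,T'\mu)=\tfrac d2E_S\big\{\|S+G(I+S)\|_F^2-\|S\|_F^2\big\}=\tfrac d2E_S\|G(I+S)\|_F^2\le d\,\|G\|_F^2.
$$

The matrix $T'$ has the law of $T$. For $t\ge1$ and $M-d\ge4$,

$$
P\{\|T^{-1}\|\ge te\sqrt M/(M-d+1)\}\le t^{-(M-d+1)}
$$

(Halko, Martinsson and Tropp, 2011, Proposition 10.4). So $E\|T'^{-1}\|^4=O(d^{-2})$, and by Cauchy–Schwarz the second term in (11) is at most $Cd/L^2$. Now take $L$ large. $\square$

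### 4.4 Fixed signal strength

Let $P^*$ be the law of $(H,z)$, and of any observations generated from $z$, when $\beta^T\Sigma\beta=gd/M$ is fixed.

**Lemma 4.** *The density $dP^*/dP_g$ is bounded uniformly in $M$. With $\xi_M=(\|z\|^2/g-d)/\sqrt{2d}$,*

$$
\frac{dP^*}{dP_g}=\kappa^{-1/2}\exp\Big\{-\frac{1-\kappa}{2\kappa}\,\xi_M^2\Big\}+o_{P_g}(1).
$$

*In particular, $P^*$ and $P_g$ are mutually contiguous.*

*Proof.* Both laws of $(H,z)$ are invariant under $O(M)$, which acts transitively on the pairs with $Hz=z$ and given $\|z\|$. So they differ only in the law of $w=\|z\|^2/(gd)$. This is gamma with mean one, and its shape is $M/2$ under $P^*$ and $d/2$ under $P_g$. By Stirling's formula, the ratio of the densities is

$$
\{1+o(1)\}\,(M/d)^{1/2}\,(we^{1-w})^{(M-d)/2},
$$

where the $o(1)$ does not depend on $w$. Use $we^{1-w}\le1$, expand about $w=1$, and note that $\xi_M$ is asymptotically standard normal under $P_g$. $\square$

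## 5. Asymptotics for the subspace model

The subspace model is a generalized linear model with a Haar-distributed design. Replica predictions for such models appear in Kabashima (2008) and Maillard et al. (2020). We prove what we need directly. The proof combines the leave-one-out, or cavity, analysis of information increments (compare Reeves and Pfister, 2019) with the Hamilton–Jacobi approach of Mourrat (2021). Condition A is assumed throughout, and probabilities refer to $P_g$ unless stated otherwise.

### 5.1 Auxiliary observations and row deletion

Add the observation $W(s)=sz+B(s)$, where $B$ is an independent Brownian motion in $\mathbb R^M$. Given $(H,Y_n,W(s))$, let $\hat z_s$ and $V_s$ be the mean and covariance of $z$, and let $\hat p_{n,s}$ be the density of $y_{n+1}$. Put $\mathcal I(n,s)=I(z;Y_n,W(s)\mid H)$ and

$$
D(n,s)=\mathcal I(n+1,s)-\mathcal I(n,s)=E\operatorname{Ent}\{p(\cdot\mid z_{n+1})\}-E\operatorname{Ent}(\hat p_{n,s}). \tag{12}
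$$

Given $H$, each $z_j$ is Gaussian with variance at most $g$, so $D$ is bounded by Condition A. By exchangeability of the rows and Jensen's inequality, $D$ is nonincreasing in $n$.

We use the standard identities (Guo, Shamai and Verdú, 2005; Payaró and Palomar, 2009)

$$
\partial_s\mathcal I(n,s)=\tfrac12E\operatorname{tr}V_s,\qquad\partial_sE\operatorname{tr}V_s=-E\operatorname{tr}V_s^2. \tag{13}
$$

They show that $\mathcal I$ is concave in $s$ and that $\int_0^\infty E\operatorname{tr}V_s^2\,ds\le gd$.

To delete a row, realize $H$ as the hat matrix of a standard Gaussian matrix $Z$ with rows $x_j$. Write $z=Zb$, where $b\mid Z\sim N\{0,g(Z^TZ)^{-1}\}$. Fix $j$. Under $P^\circ$, let $b$ and the other rows, with their observations, follow the same model with $M-1$ rows, and let $x_j$ be an independent standard Gaussian vector. On these variables, the matrix determinant lemma gives

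$$
\frac{dP_g}{dP^\circ}=(1+h)^{1/2}e^{-z_j^2/(2g)},\qquad h=x_j^T(Z_{-j}^TZ_{-j})^{-1}x_j\sim\frac{\chi^2_d}{\chi^2_{M-d}}. \tag{14}
$$

Here $h$ converges to a constant in $L^2$. Under $P^\circ$, $\|b\|^2$ has the law of $gh$, so $z_j$ is tight. Thus $P_g$ and $P^\circ$ are mutually contiguous.

### 5.2 Concentration of posterior overlaps

**Lemma 5.** *Let $n=n_M<M$. Suppose that $\mathcal I(n,\cdot)/M$ converges pointwise to a function $f$ that is differentiable at $s>0$, and put $m=2f'(s)$. Then there are $s_M\to s$ such that two independent draws $z^1,z^2$ from the posterior given $(H,Y_n,W(s_M))$ satisfy*

$$
z^1\cdot z^2/M\to c^2-m\quad\text{in probability.} \tag{15}
$$

*Proof.* Fix $t>0$. Let $o_j$ consist of $W_j(t)$ and, if $j\le n$, of $y_j$. Let $\pi_j$ be the density of $o_j$ given $z_j$, relative to $N(0,t)$ or $N(0,t)\otimes\lambda$ as appropriate. Let $\iota(t)$ be the log ratio of the density of $o=(o_j)$ given $z$ to its density given $H$. We first show that

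$$
\iota(t)=a_M(t)+o_P(M)\quad\text{for some constants }a_M(t). \tag{16}
$$

Let $\iota_j$ be the same quantity for the model with row $j$ deleted. Extend $P^\circ$ by drawing $o_j$ independently from its reference measure. The density of $P_g$ is then

$$
q=(1+h)^{1/2}e^{-z_j^2/(2g)}\pi_j.
$$

With $\bar q=E^\circ(q\mid Z,o)$, we have $\iota(t)-\iota_j=\log\pi_j-\log\bar q$.

Under $P_g$, each of $1/\pi_j$, $1/\bar q$ and $\bar q/q$ has mean at most one, so their logarithms have exponential upper tails. By Condition A, $\log_+\pi_j$ and $\log_+q$ are bounded in $L^2$. Hence $E\{\iota(t)-\iota_j\}^2\le C$.

This difference is a function of $(H,z,o)$, so by Lemma 4 it is also bounded in $L^2(P^*)$. Under $P^*$ the data can be generated from independent rows with fixed $(\beta,\Sigma)$, and $\iota_j$ does not involve row $j$. The Efron–Stein inequality gives $\operatorname{Var}^*\iota(t)=O(M)$, and (16) follows by contiguity.

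The pathwise form of Duncan's formula (Venkat and Weissman, 2012) states that

$$
\iota(s+\epsilon)-\iota(s)=\int_s^{s+\epsilon}(z-\hat z_t)\cdot dB(t)+\frac12\int_s^{s+\epsilon}\|z-\hat z_t\|^2\,dt.
$$

The stochastic integral has variance $O(M)$. Furthermore,

$$
\begin{gathered}
E\big|\|z-\hat z_t\|^2-\operatorname{tr}V_t\big|\le2E\big|\|z\|^2-gd\big|+2(E\,\hat z_t^TV_t\hat z_t)^{1/2},\\
E\,\hat z_t^TV_t\hat z_t\le CM(E\operatorname{tr}V_t^2)^{1/2}.
\end{gathered} \tag{17}
$$

Put $m_t=\operatorname{tr}V_t/M$. By (13), (16) and (17), $\int_s^{s+\epsilon}m_t\,dt$ is within $o_P(1)$ of a constant. It is bounded in $L^2$, so it converges in $L^1$ to the limit of its mean, $2\{f(s+\epsilon)-f(s)\}$.

Choose $s_M\in[s-M^{-1/2},s]$ with $E\operatorname{tr}V_{s_M}^2\le gdM^{1/2}$. Since $m_t$ is a supermartingale,

$$
m_{s_M}\ge E\Big\{\frac1\epsilon\int_s^{s+\epsilon}m_t\,dt\ \Big|\ H,Y_n,W(s_M)\Big\}.
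$$

Letting $M\to\infty$ and then $\epsilon\downarrow0$ gives $E(m-m_{s_M})_+\to0$. By concavity, $Em_{s_M}\to m$. Therefore $m_{s_M}\to m$ in $L^1$.

The posterior mean of $z^1\cdot z^2/M$ is $c^2-m_{s_M}+o_P(1)$. Its posterior variance is $M^{-2}(\operatorname{tr}V^2_{s_M}+2\hat z_{s_M}^TV_{s_M}\hat z_{s_M})$, which tends to zero by (17). $\square$

### 5.3 Normal approximation for a new index

Write $u=s+\kappa/c^2$.

**Lemma 6.** *Suppose that $n<M$, that $s_M\to s$, and that (15) holds. Put*

$$
v=\frac{m}{1-\kappa+um}. \tag{18}
$$

*Then $\hat p_{n,s_M}$ converges in law in $L^1(\lambda)$ to the random density $p_v(\cdot\mid\omega)$ of (2), under both $P_g$ and $P^*$. Moreover, $D(n,s_M)\to i(v)$.*

*Proof.* In the polar decomposition $Z=O(Z^TZ)^{1/2}$, the Wishart matrix $Z^TZ$ is independent of $(O,z^1,z^2)$. Write $z^l=Zb^l$. Each of the ratios $\|z^1\|^2/\|b^1\|^2$ and $\|z^1-z^2\|^2/\|b^1-b^2\|^2$ then has the $\chi^2_{M-d+1}$ distribution. So, in probability,

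$$
\|b^1\|^2\to\sigma^2:=\frac{c^2}{1-\kappa},\qquad b^1\cdot b^2\to\sigma^2-\tau,\qquad\tau:=\frac m{1-\kappa}. \tag{19}
$$

Delete row $j=n+1$. Let $\mu$ and $\mu^\circ$ be the posteriors of $b$ before and after the deletion, and let $\nu^\circ$ be the law of $x_j^Tb$ under $\mu^\circ$. Then

$$
\mu(db)\propto w(x_j^Tb)\,\mu^\circ(db),\qquad w(t)=\exp\{W_j(s_M)t-(s_M+1/g)t^2/2\}. \tag{20}
$$

For any set $\mathcal A$ of pairs and any $L>0$,

$$
(\mu^\circ)^{\otimes2}(\mathcal A)\le2\nu^\circ(|t|>L)+\Big(\frac{\sup w}{\inf_{|t|\le L}w}\Big)^2\mu^{\otimes2}(\mathcal A).
$$

The second moment of $\nu^\circ$ is bounded in probability under $P^\circ$, and hence under $P_g$. The variable $W_j(s_M)$ is tight. So (19) also holds for draws from $\mu^\circ$, under $P_g$ and hence under $P^\circ$.

Under $P^\circ$, the true $b$ is itself a draw from $\mu^\circ$, and $\|b\|^2$ is bounded in $L^2$. The mean $b^\circ$ of $\mu^\circ$ therefore satisfies $\|b^\circ\|^2\to\sigma^2-\tau$ and $b\cdot b^\circ\to\sigma^2-\tau$. We now use the random projection argument of Diaconis and Freedman (1984). Writing $\langle\cdot\rangle$ for averages over draws from $\mu^\circ$, and integrating over the independent vector $x_j$,

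$$
\begin{aligned}
&E_{x_j}\big|\langle e^{\mathrm itx_j^T(b^1-b^\circ)}\rangle-e^{-t^2\tau/2}\big|^2\\
&\qquad=\langle e^{-t^2\|b^1-b^2\|^2/2}\rangle-2e^{-t^2\tau/2}\langle e^{-t^2\|b^1-b^\circ\|^2/2}\rangle+e^{-t^2\tau}\ \to\ 0.
\end{aligned}
$$

So $\nu^\circ$, centered at $\omega^\circ=x_j^Tb^\circ$, converges weakly in probability to $N(0,\tau)$. In addition, the conditional law of $(\omega^\circ,z_j)$ given all variables other than $x_j$ converges to a fixed centered Gaussian law.

Return to $P_g$. The density (14) is asymptotically a Gaussian function of $z_j$ alone. Thus $(\omega^\circ,z_j,W_j(s_M))$ has a centered Gaussian limit and is asymptotically independent of $z_{-j}$. By (20), the posterior of $z_j$ is asymptotically $N(\omega_M,v)$, where

$$
\omega_M=\frac{\omega^\circ+\tau W_j(s_M)}{1+u\tau},\qquad v=\frac{\tau}{1+u\tau}.
$$

This agrees with (18). Since $z_j$ converges in law to $N(0,c^2)$, the pair $(\omega_M,z_j)$ converges to the pair $(\omega,z)$ of (2).

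The map $\nu\mapsto\int p(\cdot\mid t)\,\nu(dt)\in L^1(\lambda)$ is continuous at every $\nu$ that gives no mass to the discontinuities of $t\mapsto p(\cdot\mid t)$. Almost surely $N(\omega,v)$ is such a measure, even if $v=0$. This proves the convergence of $\hat p_{n,s_M}$ under $P_g$. By Lemma 4, $dP^*/dP_g$ is bounded and within $o_P(1)$ of a bounded function of $z_{-j}$. So the limit under $P^*$ is the same.

Finally, $x\log_+^2x$ is convex. By Condition A and Jensen's inequality, both integrands in (12) are uniformly integrable under $P_g\otimes\lambda$. Hence $D(n,s_M)\to i(v)$. $\square$

### 5.4 The limiting mutual information

Extend $i$ by $i(v)=i(c^2)$ for $v>c^2$. It remains concave and nondecreasing. For $0\le\phi\le1$, $s\ge0$ and $0<v<1/u$, define

$$
F(v;\phi,s)=\phi\,i(v)+\frac\kappa2\log\frac{c^2}v-\frac{1-\kappa}2\log\frac{1-uv}{1-\kappa},\qquad F_*(\phi,s)=\min_vF(v;\phi,s).
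$$

The function $F$ is strictly increasing for $v>\kappa/u$, so its minimizers lie in $(0,c^2]$. On this interval, $F(v;\kappa/\rho,0)=\kappa\,\Phi_{\rho,\kappa}(v)$.

**Proposition 4.** *$\mathcal I(\lfloor\phi M\rfloor,s)/M\to F_*(\phi,s)$, locally uniformly on $[0,1]\times[0,\infty)$.*

*Proof.* By (12), (13) and the Arzelà–Ascoli theorem, it suffices to identify an arbitrary subsequential limit $f$. It is Lipschitz, and it is nondecreasing and concave in each variable. When $\phi=0$ the model is Gaussian, and

$$
f(0,s)=\frac\kappa2\log\frac{c^2u}\kappa=F(\kappa/u;0,s)=F_*(0,s).
$$

Define

$$
\mathcal H(m,s)=i\Big(\frac m{1-\kappa+um}\Big).
$$

This function is continuous, and it is nondecreasing and concave in $m\ge0$. At an interior point where $f$ has both partial derivatives, concavity in $n$ gives $D(\lfloor\phi M\rfloor,s_M)\to\partial_\phi f$ whenever $s_M\to s$. So Lemmas 5 and 6 imply

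$$
\partial_\phi f=\mathcal H(2\partial_sf,s)\quad\text{almost everywhere.} \tag{21}
$$

For each fixed $v$, the function $F(v;\cdot,\cdot)$ solves (21) on $\{uv<1\}$, because $2\partial_sF=(1-\kappa)v/(1-uv)$ inverts (18).

*Upper bound.* Fix $v>0$ and a supergradient $i'(v)\ge0$, and put $G=f-F(v;\cdot,\cdot)$. Concavity of $\mathcal H$ gives, almost everywhere on $\{uv<1\}$,

$$
\partial_\phi G\le a(s)\,\partial_sG,\qquad a(s)=\frac{2i'(v)(1-uv)^2}{1-\kappa}.
$$

The smooth flow $\dot\phi=-1$, $\dot s=a(s)$ stays in $\{s\ge0,\ uv<1\}$ until it reaches $\phi=0$. The function $G$ is nondecreasing along almost every flow line, and hence along all of them by continuity. At $\phi=0$ we have $G\le0$. Thus $f\le F_*$.

*Lower bound.* At a point where (21) holds, concavity in each variable gives

$$
\frac{f(\phi,s)-f(\phi-\epsilon,s)}\epsilon\ge\mathcal H\Big(2\,\frac{f(\phi,s+\epsilon)-f(\phi,s)}\epsilon,\,s\Big)
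$$

for $0<\epsilon<\phi$. By continuity this holds at every point. So the one-sided derivatives satisfy

$$
\partial_\phi^-f\ge\mathcal H(2\partial_s^+f,s)\qquad\text{on }(0,1]\times[0,\infty). \tag{22}
$$

Next put

$$
F_t(\phi,s)=-t\log\int_0^{1/u}e^{-F(v;\phi,s)/t}\,dv.
$$

For small $t$ the integrand vanishes to high order at $v=1/u$. Hence $F_t$ is continuously differentiable, and its gradient is an average of the gradients of the functions $F(v;\cdot,\cdot)$. By Jensen's inequality,

$$
\partial_\phi F_t\le\mathcal H(2\partial_sF_t,s). \tag{23}
$$

As $t\downarrow0$, $F_t\to F_*$ pointwise. The substitution $v=w/u$ shows that these functions are equicontinuous, so the convergence is locally uniform.

Minimize $f-F_t+\epsilon\phi$ over $[0,1]\times[0,s_1]$. At a minimum with $\phi>0$ and $s<s_1$, we would have $\partial^-_\phi f\le\partial_\phi F_t-\epsilon$ and $\partial_s^+f\ge\partial_sF_t$. This contradicts (22) and (23). So the minimum is attained where $\phi=0$ or $s=s_1$.

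When $\phi=0$, $f=F_*$. When $s=s_1$, we have $f(\phi,s)\ge f(0,s)\ge F_*(\phi,s)-i(\kappa/u)$. Let $t,\epsilon\downarrow0$ and then $s_1\to\infty$. Since $i(0+)=0$, we obtain $f\ge F_*$. $\square$

### 5.5 The limiting predictive density

**Proposition 5.** *Suppose that $n<M$, that $n/M\to\phi\in(0,1]$, and that $F(\cdot;\phi,0)$ has a unique minimizer $r$. Then $F_*(\cdot,0)$ has derivative $i(r)$ at $\phi$ (one-sided if $\phi=1$), and $\limsup D(n,0)\le i(r)$. Under both $P_g$ and $P^*$, the density $\hat p_{n,0}$ converges in law in $L^1(\lambda)$ to $p_r(\cdot\mid\omega)$.*

*Proof.* The difference quotient of $F_*(\cdot,0)$ between $\phi$ and $\phi'$ lies between $i(r)$ and $i(r')$, where $r'$ is a minimizer at $\phi'$. Since $r'\to r$ as $\phi'\to\phi$, the derivative is $i(r)$. The bound on $D(n,0)$ follows from concavity in $n$ and Proposition 4.

Let $s>0$ be a point at which the concave function $F_*(\phi,\cdot)$ is differentiable, and let $v_s$ minimize $F(\cdot;\phi,s)$. Then $\partial_sF_*=\partial_sF(v_s;\phi,s)$, so Lemmas 5 and 6 apply with $v=v_s$. By Pinsker's inequality,

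$$
\tfrac12E\|\hat p_{n,s_M}-\hat p_{n,0}\|_1^2\le I\{y_{n+1};W(s_M)\mid H,Y_n\}=D(n,0)-D(n,s_M).
$$

The right side has limit superior at most $i(r)-i(v_s)$. By Lemma 4, the same bound holds under $P^*$ up to a constant factor. Now let $s\downarrow0$, so that $v_s\to r$. $\square$

## 6. Proof of Theorem 2 (a): The lower bound

Additional data cannot increase the minimax risk. We may therefore decrease $\kappa$ slightly, and then decrease $\rho$ slightly, so that $\phi=\kappa/\rho<1$. By Proposition 1, this can be done so that the minimizer is still unique and $\mathcal R(r)$ changes by less than $\epsilon/2$. It thus suffices to treat $\phi<1$. By exchangeability, we may take the outcome to be predicted to be $y_{n+1}$.

Set $g=c^2M/d$, fix $0<t<1-\phi$, and use the prior of Lemma 3 with $I(z;X\mid H)\le t^2M$. For some $K=K(t,\kappa)$ and every $\Delta>0$, this prior gives probability tending to one to $\Theta(c,\Delta,K)$.

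Let $\hat p^X$ be the density of $y_{n+1}$ given $(X,Y_n)$ under this prior. Since the loss is bounded,

$$
\inf_\delta\sup_{\Theta(c,\Delta,K)}R(\delta;\beta,\Sigma)\ge E\,\underline\ell(\hat p^X)-o(1). \tag{24}
$$

Put $D^X(j)=I(z;y_{j+1}\mid X,Y_j)$. As in Section 5.1, this is nonincreasing in $j$. Also,

$$
D(j,0)-D^X(j)=I(y_{j+1};X\mid H,Y_j)\ge0.
$$

These differences sum to $I(Y_M;X\mid H)\le I(z;X\mid H)\le t^2M$. Averaging over the $l=\lfloor tM\rfloor$ indices starting at $n$,

$$
D^X(n)\ge\frac{\mathcal I(n+l,0)-\mathcal I(n,0)-t^2M}{l}.
$$

Pinsker's inequality and Propositions 4 and 5 now give

$$
\limsup_{d\to\infty}\tfrac12E\|\hat p^X-\hat p_{n,0}\|_1^2\le i(r)-\frac{F_*(\phi+t,0)-F_*(\phi,0)}t+t.
$$

The right side tends to zero as $t\downarrow0$. By Proposition 5, $E\,\underline\ell(\hat p_{n,0})\to\mathcal R(r)$. Since $\underline\ell$ is Lipschitz, part (a) follows from (24) by taking $t$ small. $\square$

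## 7. Proof of Theorem 2 (b): An adaptive rule

The rule is a Bayes mixture of subspace models, used at a random sample size. This way of converting cumulative relative entropy into risk is classical (e.g. Yang and Barron, 1999).

Choose a countable family that is dense, in $L^1\{N(0,1)\otimes\lambda\}$, in the set of all likelihoods. Let $p^{(1)},p^{(2)},\dots$ list the likelihoods $(1-t)q+t$, where $q$ is in this family and $t\in(0,1)$ is rational. Let $q\to p$ and apply Fatou's lemma, using $-\log\{(1-t)q+t\}\le-\log t$. Then let $t\downarrow0$. This shows that

$$
\inf_lE\,\mathrm{KL}\{p(\cdot\mid z)\,\|\,p^{(l)}(\cdot\mid z)\}=0,\qquad z\sim N(0,c^2). \tag{25}
$$

By Condition A, each expectation in (25) is continuous in $c$.

Let $\tilde P$ be the mixture of the subspace models with $g=a/d$ and likelihood $p^{(l)}$, for integers $a,l\ge1$, with weights $\{a(a+1)l(l+1)\}^{-1}$. The rule $\delta_\eta$ has three steps.

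1. Draw an integer $j$ uniformly from $[(1-\eta)n,n]$.
2. Compute the density of $y_M$ given $(H,Y_j)$ under $\tilde P$.
3. Take an action whose expected loss under this density is within $1/d$ of the infimum.

Since $L^1(\lambda)$ is separable, the action can be chosen measurably. The rule is linearly invariant and does not involve $c$ or $p$.

Its risk depends on $(\beta,\Sigma)$ only through $\beta^T\Sigma\beta$. So it suffices to bound the risk along an arbitrary sequence $\beta^T\Sigma\beta=c_d^2\to c^2$. Rounding $c_d^2$ to a multiple $a/M$ of $1/M$ changes the law of $(H,z)$ by $o(1)$ in total variation. We may therefore assume that the true law is $P^*$, with $g=a/d$.

Consider the laws of $(H,Y_M)$. By Lemma 4, $\mathrm{KL}(P^*\|P_g)=O(1)$. By Lemma 4 and the data processing inequality, for each fixed $l$,

$$
\mathrm{KL}(P^*\|\tilde P)\le O(\log M)+M\,E^*\mathrm{KL}\{p(\cdot\mid z_1)\,\|\,p^{(l)}(\cdot\mid z_1)\}.
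$$

So $\mathrm{KL}(P^*\|\tilde P)=o(M)$ by (25).

Let $p_j^*$ and $\tilde p_j$ be the densities of $y_{j+1}$ given $(H,Y_j)$ under $P^*$ and $\tilde P$. The chain rule and Pinsker's inequality give

$$
\sum_{j<M}E^*\big(\|p_j^*-\tilde p_j\|_1^2+\|p_j^*-\hat p_{j,0}\|_1^2\big)=o(M).
$$

For the random $j$ used by $\delta_\eta$, the three densities therefore agree up to $o_P(1)$ in $L^1(\lambda)$. Rows $j+1$ and $M$ are exchangeable, so

$$
R(\delta_\eta;\beta,\Sigma)=E^*\underline\ell(\hat p_{j,0})+o(1).
$$

Put $\phi=\kappa/\rho$. By Proposition 1, Proposition 5 applies at almost every $\phi'\in[(1-\eta)\phi,\phi]$. Bounded convergence yields

$$
R(\delta_\eta;\beta,\Sigma)\to\frac1{\eta\phi}\int_{(1-\eta)\phi}^{\phi}\mathcal R\{r_\kappa(\kappa/\phi')\}\,d\phi'.
$$

As $\eta\downarrow0$, the minimizers in the integrand converge to $r$, and the right side converges to $\mathcal R(r)$. $\square$
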